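\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wn}[1]{\|#1\|_{\text{``1''}}}

\begin{document}

\title{The sharp modulus of statistical stability for toral extensions of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, how far the regular invariant measures of a toral extension of a piecewise expanding map can move under deterministic perturbations of size $\delta$. The result holds for every cocycle of bounded variation and every fiber dimension, with no Diophantine or mixing assumption. For piecewise constant cocycles the modulus of continuity is an explicit arithmetical function. In particular, for the slowly mixing extensions of linear Diophantine type $\gamma$ studied by Galatolo, the optimal H\"older exponent is $1/(\gamma+1)$, while the known one was $1/(8\gamma+1)$. We give explicit perturbations attaining the modulus for every small $\delta$.
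\end{abstract}

\section{Introduction}

A dynamical system is statistically stable when the invariant measures describing its typical orbits move little under small changes of the map. For smooth uniformly hyperbolic systems the dependence is differentiable. For piecewise expanding interval maps, a perturbation of size $\delta$ moves the invariant density by $O(\delta\log\frac1\delta)$ \cite{K}, and Lipschitz dependence can fail (see the survey \cite{Ba}). Differentiability also holds for some smooth, rapidly mixing, partially hyperbolic systems \cite{D}, and quantitative estimates are available for skew products with contracting fibers \cite{GL,BBL}.

We are interested in neutral fibers, where mixing can be slow. The model is a toral extension
\begin{equation}\label{F0}
F_0(x,y)=(T_0x,\;y+\tau(x)),\qquad (x,y)\in[0,1]\times\T^d .
\end{equation}
Galatolo \cite{G} considered the case where $T_0(x)=lx \bmod 1$ and $\tau=\theta 1_I$, with $I$ a union of domains of branches. Let $\|t\|_\Z$ be the distance from $t$ to $\Z$, and let
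\[
\gamma_l(\theta)=\inf\Big\{s:\ \inf_{k\in\Z^d\setminus\{0\}}|k|^s\|k\cdot\theta\|_\Z>0\Big\}
\]
be the linear Diophantine type of $\theta$. Starting from the decay of correlations proved in \cite{GRS}, he showed that the invariant measure moves by $O(\delta^{1/(8\gamma+1)})$ in an anisotropic norm $\wn{\cdot}$, for every $\gamma>\gamma_l(\theta)$. For $d=1$ and $\gamma_l(\theta)>2$ he also found perturbations moving it by $c\,\delta^{1/(\gamma-1)}$, for $\gamma<\gamma_l(\theta)$ and along a sequence of values of $\delta$.

To our knowledge this gap has remained open. The closest later results concern systems with no expanding direction. For circle rotations, Galatolo and Sorrentino \cite{GS} proved that the optimal exponent is $1/(\gamma_l+1)$, with an arbitrarily small loss in the upper bound. Linear flows on tori are treated in \cite{SZZ,TZZ}. The upper bound of \cite{TZZ} is $\delta^{1/(s+1)}$ for frequencies of Diophantine index $s>1$ and $\delta^{1/2}\log\frac1\delta$ for $s=1$, and it is shown there to be nearly optimal on $\T^2$.

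\medskip
\noindent\textbf{Main results.} The paper contains:
\begin{description}
\item[a)] an upper bound for the response of a general toral extension, in terms of its twisted transfer operators (Section \ref{upper});
\item[b)] perturbations showing that this bound has the right order for every extension and every small $\delta$ (Section \ref{lower});
\item[c)] the computation of the bound for piecewise constant cocycles (Sections \ref{divisors} and \ref{modulus});
\item[d)] for these cocycles, an explicit perturbation all of whose regular invariant measures attain the bound (Section \ref{example}).
\end{description}
We describe these items in turn. Precise definitions are in Section \ref{spaces}.

a), b) Suppose that $T_0$ is piecewise expanding, with a unique absolutely continuous invariant probability $\nu$, whose density is bounded below. Suppose that $\tau$ has bounded variation. Then $\mu_0=\nu\otimes dy$ is invariant for $F_0$. We perturb both the base and the fibers, in a class of skew products modeled on that of \cite{G}, and we set
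\[
\Omega(\delta)=\sup\wn{\mu-\mu_0}.
\]
The supremum is over all perturbations of size $\delta$ and all their regular invariant probabilities $\mu$. These include all physical measures.

Let $P$ be the transfer operator of $T_0$ with respect to $\nu$, and put $e(t)=e^{2\pi it}$. For $k\in\Z^d\setminus\{0\}$ define
\[
P_kf=P(e(-k\cdot\tau)f),\quad V_k=1+\Var e(k\cdot\tau),\quad \|f\|_k=\|f\|_\infty+\frac{\Var f}{V_k},
\]
\begin{equation}\label{omega}
D(k)=\inf_{\|f\|_k=1}\|f-P_kf\|_k,\qquad
\omega(\delta)=\max_{k\ne0}\frac{\delta}{D(k)+\delta|k|}.
\end{equation}
When $\Id-P_k$ is invertible, $1/D(k)$ is the norm of its inverse. We write $\asymp$ for equality up to a factor bounded above and below.

\begin{theorem}\label{main}
For every toral extension as above,
\[
\Omega(\delta)\asymp\omega(\delta)+\delta\log\frac1\delta\qquad(\delta\to0).
\]
In particular, for $s>0$, we have $\Omega(\delta)=O(\delta^{1/(s+1)})$ if and only if $\inf_{k\neq0}|k|^sD(k)>0$.
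\end{theorem}

The speed of convergence to equilibrium, on which \cite{G} relies, cannot give this result (Remark \ref{speed}). We use averages of iterates instead, an idea taken from \cite{GS}. To avoid a loss when summing over frequencies, we measure the fibers in a truncated negative Sobolev norm. In this norm the positivity of $\mu$ yields an inequality which improves itself.

c) For piecewise constant $\tau$ we compute $D(k)$. The first case contains the systems of \cite{G}.

\begin{theorem}\label{one}
Let $T_0$ be as above, let $I$ be a finite union of intervals of positive length, and let $\tau=\theta1_I$ with any $\theta\in\T^d$. Then
\[
\Omega(\delta)\asymp\max_{k\ne0}\frac{\delta}{\|k\cdot\theta\|_\Z+\delta|k|}.
\]
Thus $\Omega(\delta)=O(\delta^{1/(s+1)})$ if and only if $\inf_{k\ne0}|k|^s\|k\cdot\theta\|_\Z>0$, and the supremum of the H\"older exponents is $1/(\gamma_l(\theta)+1)$.
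\end{theorem}

For example, if $d=1$ and $\theta$ is badly approximable, then $\Omega(\delta)\asymp\sqrt\delta$, whereas \cite{G} gives the exponents below $1/9$. When $\tau$ takes more values, the fiber coordinate has both a drift and a diffusion, and both enter the answer. Proposition \ref{Dk} gives the general formula. In the Markov case it reads as follows.

\begin{theorem}\label{many}
Suppose that $T_0$ has $q$ increasing onto branches, whose domains have $\nu$-measures $p_1,\dots,p_q$, and that $\tau=\theta_j$ on the $j$-th domain. Then
\[
\Omega(\delta)\asymp\max_{k\ne0}\frac{\delta}{|1-\sum_jp_je(k\cdot\theta_j)|+\delta|k|}.
\]
One always has $\Omega(\delta)\ge c\,\delta^{(q+1)/(q+1+2d)}$. For almost every $(\theta_1,\dots,\theta_q)$, every smaller exponent gives an upper bound.
\end{theorem}

The same small divisors occur in Malicet's study of smooth perturbations of random circle rotations \cite{Ma}. For the doubling map with $\tau=\pm\theta$ there is no drift, and the exponent becomes $1/(2\gamma_l(\theta)+1)$.

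d) For a general cocycle, the lower bound in Theorem \ref{main} is attained by one invariant measure, equivalent to Lebesgue measure, of a suitable perturbation. For piecewise constant cocycles we prove more.

\begin{theorem}\label{every}
Let $\tau$ be piecewise constant. For every small $\delta$ there is a perturbation $(T_0,G)$, with $G$ real analytic in $y$ and $|G(x,y)-(y+\tau(x))|\le\delta$ everywhere, such that every regular invariant probability $\mu$ satisfies $\wn{\mu-\mu_0}\ge c\,\Omega(\delta)$.
\end{theorem}

\section{Spaces and perturbations}\label{spaces}

We denote by $m$ the Lebesgue measure on $[0,1]$, by $dy$ the Haar probability on $\T^d$, and by $|\cdot|$ Euclidean norms and distances. The total variation of a path in a metric space is denoted by $\Var$. For a path defined almost everywhere we use its right continuous version. We put $\|f\|_{BV}=\|f\|_\infty+\Var f$ for complex functions.

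A map $T$ of $[0,1]$ is \emph{piecewise expanding} if it has finitely many $C^1$ branches, $\lambda=\sup 1/|T'|<1$, and $\Var(1/|T'|)<\infty$. Its transfer operator with respect to $m$ is $\cL_T$. Throughout the paper $F_0$ is given by \eqref{F0} and satisfies:
\begin{description}
\item[Te1] $T_0$ is piecewise expanding, $T_0'$ is bounded, and $T_0$ has a unique absolutely continuous invariant probability $\nu=hm$, with $\operatorname{ess\,inf}h>0$;
\item[Te2] $\tau:[0,1]\to\T^d$ has bounded variation.
\end{description}
Every expanding map with finitely many $C^2$ onto branches satisfies Te1. We use the following classical facts \cite{HK,Ry}. The operator $\cL_{T_0}$ satisfies the Lasota--Yorke inequality \eqref{LY} below for some $B$. It is quasi-compact on $BV$ with spectral radius $1$, and $1$ is a simple eigenvalue, with eigenfunction $h\in BV$. In particular $\Id-\cL_{T_0}$ is invertible on the $BV$ functions of zero integral. We have $Pf=h^{-1}\cL_{T_0}(hf)$.

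\subsection{Measures}

The norms are those of \cite{G,GL}. For a signed measure $\zeta$ on $\T^d$, let $|\zeta|$ be its total variation norm and
\[
\|\zeta\|_W=\sup\Big\{\Big|\int u\,d\zeta\Big|:\ \|u\|_\infty\le1,\ \operatorname{Lip}(u)\le1\Big\}.
\]
We consider measures on $[0,1]\times\T^d$ of the form $d\mu=d\mu|_x(y)\,dx$, and set
\[
\wn{\mu}=\int_0^1\big\|\mu|_x\big\|_W\,dx .
\]
Let $\Var\mu$ be the variation of the path $x\mapsto\mu|_x$ for $\|\cdot\|_W$. We call $\mu$ \emph{regular} if $\Var\mu<\infty$. The push forward by a skew product $F(x,y)=(Tx,G(x,y))$ is
\begin{equation}\label{PF}
(L_F\mu)|_z=\sum_{Tx=z}\frac{G(x,\cdot)_*\,\mu|_x}{|T'(x)|}.
\end{equation}

\subsection{The class of perturbations}

For $B\ge2$, let $\cS(B)$ be the set of skew products $F=(T,G)$ such that:
\begin{description}
\item[Sk1] $T$ is piecewise expanding with at most $B$ branches, $\lambda\le1-1/B$, $\Var(1/|T'|)\le B$, and for all $j\geq 0$
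\begin{equation}\label{LY}
\|\cL_T^jf\|_{BV}\le B(1-1/B)^j\|f\|_{BV}+B\|f\|_1;
\end{equation}
\item[Sk2] each $G(x,\cdot)$ is $\alpha$-Lipschitz, where $\alpha\ge1$ and $\lambda\alpha\le1-1/B$;
\item[Sk3] the path $x\mapsto G(x,\cdot)$ has variation at most $B$ for the uniform distance.
\end{description}

\begin{definition}
We say that $F$ is \emph{$\delta$-close} to $F_0$ if there are Borel sets $A_1,A_2\subset[0,1]$ of measure at least $1-\delta$, and an increasing diffeomorphism $\sigma$ of $[0,1]$, such that:
\begin{description}
\item[D1] $T_0x=T(\sigma x)$, $|\sigma x-x|\le\delta$ and $|\sigma'(x)-1|\le\delta$ for $x\in A_1$;
\item[D2] $|G(x,y)-(y+\tau(x))|\le\delta$ for $x\in A_2$ and all $y$.
\end{description}
We define $\Omega(\delta)$ as the supremum of $\wn{\mu-\mu_0}$ over the maps $F\in\cS(B)$ which are $\delta$-close to $F_0$ and their regular invariant probabilities $\mu$.
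\end{definition}

The theorems hold for every fixed $B\ge B_0$, where $B_0$ depends only on $F_0$. The letters $c,C$ denote positive constants depending only on $F_0$ and $B$. In the constructions of Sections \ref{lower} and \ref{example} they depend only on $F_0$.

\begin{remark}
In \cite{G} the regularity of $\mu$ and of $G$ is measured by integrated oscillations. With exponent $1$ these are equivalent to the variations used here: one bounds the variation along a fine grid by the oscillations on its cells, and averages over the position of the grid. Up to a factor $2$ in $\delta$, D1 and D2 cover the perturbations of \cite[Theorem 2 and Section 6.2]{G}. We do not require onto branches. We require both constants in \eqref{LY} to be uniform, which is automatic in the setting of \cite[Theorem 2]{G}.
\end{remark}

\section{Regularization inequalities}

The statements of this section are variants of known ones \cite{G,K}. We prove them in the form we need.

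\begin{proposition}\label{regular}
Every $F\in\cS(B)$ has a regular invariant probability, and every such measure satisfies $\Var\mu\le C$. Every physical measure of $F$ is regular.
\end{proposition}

\begin{proof}
Let $\mu$ be positive and regular, with marginal density $f$. For $x,x'$ in the domain of one branch, the corresponding terms of \eqref{PF} differ in $\|\cdot\|_W$ by at most
\[
\lambda\alpha\big\|\mu|_x-\mu|_{x'}\big\|_W+\|f\|_\infty\Big(\Big|\frac1{|T'(x)|}-\frac1{|T'(x')|}\Big|+\sup_y|G(x,y)-G(x',y)|\Big).
\]
The endpoints of the image of a branch add at most $2\|f\|_\infty$ to the variation. Hence
\begin{equation}\label{varmu}
\Var(L_F\mu)\le\lambda\alpha\Var\mu+C\|f\|_\infty .
\end{equation}
If $\mu$ is an invariant probability, \eqref{LY} gives $\|f\|_\infty\le B$, and so $\Var\mu\le C$.

Let $\zeta$ be a probability with smooth density. By \eqref{LY} and \eqref{varmu}, $\limsup_j\Var(L_F^j\zeta)\le C$. Positive measures on $\T^d$ of bounded mass form a $\|\cdot\|_W$-compact set. So by Helly's theorem a subsequence of the Ces\`aro averages of $L_F^j\zeta$ converges in $\wn{\cdot}$ to a probability $\mu_\zeta$ with $\Var\mu_\zeta\le C$. It is invariant, because $\wn{L_F\xi}\le\alpha\wn{\xi}$ for all $\xi$.

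Finally let $\mu$ be physical, and let $\zeta'$ be the normalized Lebesgue measure on its basin. The Ces\`aro averages of $L_F^j\zeta'$ converge weakly to $\mu$, so $|\mu-\mu_\zeta|\le|\zeta'-\zeta|$. Letting $\zeta\to\zeta'$ and using Helly's theorem again, we get $\Var\mu\le C$.
\end{proof}

\begin{lemma}\label{twist}
Let $T$ satisfy Sk1. Let $\chi\in BV$ with $|\chi|=1$, and put $V=1+\Var\chi$ and $\|f\|_\chi=\|f\|_\infty+V^{-1}\Var f$. Let $Sf=\cL_T(\chi f)$ or $Sf=P(\chi f)$. There are $\beta<1$ and $C$, independent of $\chi$, such that for all $j\ge0$
\begin{align}
\|S^jf\|_\chi&\le C\|f\|_\chi,\label{T1}\\
\|S^jf\|_\chi&\le C\beta^jV\|f\|_\chi+C\|f\|_1.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Multiplication by $h^{\pm1}$ is bounded for $\|\cdot\|_\chi$, uniformly in $\chi$, so it suffices to treat the first operator. From $|S^jf|\le\cL_T^j|f|$ and \eqref{LY} we get
\[
\|S^jf\|_\infty\le C\|f\|_\infty,\qquad \|S^jf\|_\infty\le B(1-1/B)^jV\|f\|_\chi+B\|f\|_1 .
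\]
The computation giving \eqref{varmu} also gives $\Var Sf\le\lambda\Var f+CV\|f\|_\infty$. By iteration,
\[
\|S^jf\|_\chi\le\lambda^j\|f\|_\chi+C\|f\|_\infty,
\]
which proves \eqref{T1}. Applying this inequality with $\lceil j/2\rceil$ in place of $j$ to the function $S^{\lfloor j/2\rfloor}f$ proves \eqref{T2}.
\end{proof}

\begin{lemma}\label{skor}
If D1 holds, then $\|(\cL_T-\cL_{T_0})f\|_1\le4\delta\|f\|_{BV}$.
\end{lemma}

\begin{proof}
For $|u|\le1$ we compare $\int (u\circ T)f\,dm=\int (u\circ T\circ\sigma)(f\circ\sigma)\sigma'\,dm$ with $\int (u\circ T_0)f\,dm$. The set $A_1$ contributes to the difference at most
\[
\int_{A_1}|(f\circ\sigma)\sigma'-f|\,dm\le\delta\|f\|_\infty+2\delta\Var f .
\]
Its complement contributes at most $3\delta\|f\|_\infty$, since $\int_{A_1^c}\sigma'\,dm\le1-(1-\delta)^2\le2\delta$.
\end{proof}

From now on $\delta<1/e$, and we put
\[
\ell=\log\frac1\delta,\qquad n=\Big\lceil\frac{4\ell}{\log(1/\beta)}\Big\rceil,\qquad\rho=\omega(\delta)+\delta\ell .
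\]
Thus $\beta^n\le\delta^4$. Note also that $V_k\le C|k|$, and that the terms in the definition of $\omega$ are at most $1/|k|$, so the maximum in \eqref{omega} is attained.

\section{A general upper bound}\label{upper}

\subsection{A norm on the fibers}

For $K\ge1$ let $\cP_K$ be the space of real trigonometric polynomials on $\T^d$ with frequencies $|k|\le K$. For a signed measure $\zeta$ with $\zeta(\T^d)=0$ define the translation invariant seminorm
\[
\|\zeta\|_\#=\sup\Big\{\Big|\int u\,d\zeta\Big|:\ u\in\cP_K,\ \|\nabla u\|_{L^{2d}}\le1\Big\}.
\]
The exponent $2d$ is finite, which allows interpolation with $L^2$. It also exceeds $d$, so point masses have bounded cost. We write $\hat\kappa(k)=\int e(-k\cdot y)\,d\kappa$.

\begin{lemma}\label{sharp}
The following hold with constants independent of $K$.
\begin{enumerate}
\item $\|\zeta\|_\#\le C|\zeta|$, \ $\|\zeta\|_\#\le CK\|\zeta\|_W$, \ and \ $\|\zeta\|_W\le\|\zeta\|_\#+C|\zeta|/K$.
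\item If $\kappa$ is a positive measure of mass at most $C_1$, and $|\hat\kappa(k)|\le\epsilon$ for $0<|k|\le2K$, then $\|\kappa*\zeta\|_\#\le C(C_1)\,\epsilon^{1/d}\|\zeta\|_\#$.
\item If $\eta$ is a positive measure of mass $a$, and $g:\T^d\to\T^d$ is a Borel map with $|g(y)-y|\le Z\le1/K$ for all $y$, then
\[
\|g_*\eta-\eta\|_\#\le CZ\big(a+K\|\eta-a\,dy\|_\#\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi$ on $\R^d$ such that $\hat\psi$ is even, takes values in $[0,1]$, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Fix a nonzero real Schwartz function $\vartheta$ with $\hat\vartheta$ supported in the ball of radius $1/2$. Let $\Theta$ be the probability density proportional to $\vartheta^2*(1+|\cdot|)^{-d-2}$. Then $\hat\Theta$ is supported in the unit ball, $\Theta(y)\asymp(1+|y|)^{-d-2}$, and $\nabla\Theta\in L^1$. Put $\psi_K(y)=K^d\psi(Ky)$ and $\Theta_K(y)=K^d\Theta(Ky)$. Below, $u\in\cP_K$ has zero mean and $\|\nabla u\|_{L^{2d}}\le1$. Note that $u=\psi_K*u$.

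1. Morrey's inequality gives $\|u\|_\infty\le C$. Hence $\|\nabla u\|_\infty=\|\nabla\psi_K*u\|_\infty\le CK$, and the first two bounds follow. If $v$ is $1$-Lipschitz, then $\Theta_K*v\in\cP_K$ is $1$-Lipschitz and $\|v-\Theta_K*v\|_\infty\le C/K$. This gives the third bound.

2. Let $\check\kappa$ be the reflection of $\kappa$. The operator $v\mapsto\check\kappa*\psi_K*(v-\int v\,dy)$ has norm at most $CC_1$ on $L^\infty$, and at most $\epsilon$ on $L^2$ by Plancherel's theorem. By the Riesz--Thorin theorem its norm on $L^{2d}$ is at most $C(C_1)\epsilon^{1/d}$. It sends each partial derivative of $u$ to the corresponding derivative of $\check\kappa*u\in\cP_K$. We conclude by duality.

3. We have $|\psi_K(y+z)|\le C\Theta_K(y)$ for $|z|\le1/K$. Since $\nabla u=\psi_K*\nabla u$,
\[
|u(g(y))-u(y)|\le Z\sup_{|z|\le1/K}|\nabla u(y+z)|\le CZ\,v(y),\qquad v=\Theta_K*|\nabla u| .
\]
Now $v\in\cP_K$, $\int v\,dy\le1$ and $\|\nabla v\|_{L^{2d}}\le CK$. Therefore $\int v\,d\eta\le a+CK\|\eta-a\,dy\|_\#$. As $\eta$ is positive, we may integrate the pointwise bound against it.
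\end{proof}

\subsection{The stability estimate}

The next statement and Proposition \ref{regular} give the upper bound in Theorem \ref{main}.

\begin{proposition}\label{up}
Let $F=(T,G)$ be a Borel skew product which is $\delta$-close to $F_0$, with $T$ satisfying Sk1. Let $\mu$ be an invariant probability with $\Var\mu\le M$. Then $\wn{\mu-\mu_0}\le C\rho$, where $C$ depends only on $F_0$, $B$ and $M$.
\end{proposition}

\begin{proof}
Let $h_1$ be the marginal density of $\mu$. It is $T$-invariant and $\|h_1\|_{BV}\le B$. The measure $\mu_1=h_1m\otimes dy$ is invariant for $F_1(x,y)=(Tx,y+\tau(x))$. We write $L_1=L_{F_1}$ and $\xi=\mu-\mu_1$, so that $\xi|_x$ has zero mass for every $x$.

\emph{Step 1: the marginal.} This is the argument of \cite{K}. The operator $U=(\Id+\cL_{T_0})/2$ contracts $L^1$, and it has spectral radius less than $1$ on the $BV$ functions of zero integral. By Lemma \ref{skor}, $\|h_1-Uh_1\|_1\le C\delta$. Thus
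\[
\|h_1-h\|_1\le Cj\delta+\|U^j(h_1-h)\|_1 .
\]
Taking $j$ of order $\ell$ gives $\wn{\mu_1-\mu_0}\le C\delta\ell$. It remains to estimate $\xi$.

\emph{Step 2: parameters.} Let $R\ge2$ be a large constant, chosen at the end. The constants $C$ below do not depend on it. Put
\[
K=\frac1{R^2\rho},\quad N=\Big\lceil\frac{R\rho}{\delta}\Big\rceil,\quad A_N(z)=\frac1N\sum_{j=0}^{N-1}z^j,\quad Q(z)=z^{2n}A_N(z).
\]
If $K<1$, then $\wn{\xi}\le2\le2R^2\rho$ and we are done. So assume $K\ge1$. Then $K\le1/\delta$ and $\delta\le R^{-2}$. Since $n\delta\le C\rho$, the number $Z=\delta\deg Q$ satisfies
\begin{equation}\label{Z}
Z\le CR\rho,\qquad ZK\le C/R .
\end{equation}
For $0<|k|\le2K$, the definition of $\omega$ gives $D(k)\ge\delta/\rho-\delta|k|\ge\delta/(2\rho)$. Hence
\begin{equation}\label{small}
\frac1{ND(k)}+N\delta V_k\le\frac CR\qquad(0<|k|\le2K).
\end{equation}
For measures with zero mass on each fiber we set $\|\xi\|_*=\int\big\|\xi|_x\big\|_\#\,dx$. This is finite by Lemma \ref{sharp}(1), and $L_1$ does not increase it.

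\emph{Step 3: one frequency.} Let $0<|k|\le2K$. Put $S_0f=\cL_{T_0}(e(-k\cdot\tau)f)$ and $Sf=\cL_T(e(-k\cdot\tau)f)$. The operator $S_0$ is conjugate to $P_k$ through multiplication by $h$, and $(\Id-S_0)A_N(S_0)=(\Id-S_0^N)/N$. So \eqref{T1} gives
\[
\|A_N(S_0)g\|_k\le\frac{C\|g\|_k}{ND(k)} .
\]
By Lemma \ref{skor}, $\|(S-S_0)g\|_1\le C\delta V_k\|g\|_k$. Since $S^j-S_0^j=\sum_{i<j}S^{j-1-i}(S-S_0)S_0^i$ and $S$ contracts $L^1$, we get $\|(S^j-S_0^j)g\|_1\le Cj\delta V_k\|g\|_k$. With \eqref{small} this yields
\begin{equation}\label{AN}
\|A_N(S)g\|_1\le\frac CR\|g\|_k .
\end{equation}

Divide $[0,1]$ into equal intervals $J$ with length in $[\delta^2/2,\delta^2]$, and let $f_J=1_J/m(J)$. By \eqref{T2}, the function $g=S^nf_J$ satisfies $\|g\|_k\le C\delta^4V_k\delta^{-2}+C\le C$. Applying \eqref{T2} to $A_N(S)g$, and using \eqref{T1} and \eqref{AN}, we obtain
\begin{equation}\label{QS}
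\|Q(S)f_J\|_\infty\le C\delta^4V_k+\frac CR\le\frac CR .
\end{equation}
Also $\|Q(\cL_T)f_J\|_\infty\le C$, by \eqref{T2} with $\chi=1$.

\emph{Step 4: all frequencies together.} Let $\xi_J=\int_J\xi|_x\,dx$ and $\xi'=\sum_Jf_Jm\otimes\xi_J$. Then $\wn{\xi-\xi'}\le\delta^2\Var\xi\le C\delta^2$, so $\|\xi-\xi'\|_*\le C\delta$ by Lemma \ref{sharp}(1). By \eqref{PF},
\[
(Q(L_1)\xi')|_x=\sum_J\kappa_{J,x}*\xi_J,
\]
where $\kappa_{J,x}$ is a positive measure of mass $Q(\cL_T)f_J(x)$ whose $k$-th Fourier coefficient is $Q(S)f_J(x)$. We apply Lemma \ref{sharp}(2) with \eqref{QS}. Since $\sum_J\|\xi_J\|_\#\le\|\xi\|_*$, we find
\begin{equation}\label{contr}
\|Q(L_1)\xi\|_*\le CR^{-1/d}\|\xi\|_*+C\delta .
\end{equation}

\emph{Step 5: the fiber perturbation.} Take $R$ so large that $Z\le1/K$, and let $j\le\deg Q$. Write $F^j(x,y)=(T^jx,G_x^j(y))$ and $F_1^j(x,y)=(T^jx,y+\tau_j(x))$, and put $g_x(y)=G^j_x(y)-\tau_j(x)$. By \eqref{PF} and translation invariance,
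\[
\|L_F^j\mu-L_1^j\mu\|_*\le\int\big\|(g_x)_*\mu|_x-\mu|_x\big\|_\#\,dx .
\]
Let $E$ be the set of $x$ such that $T^ix\notin A_2$ for some $0\le i<j$. By invariance of $h_1m$, we have $\int_Eh_1\,dm\le Bj\delta$. On $E$ the integrand is at most $Ch_1(x)$, by Lemma \ref{sharp}(1).

Outside $E$ we have $|g_x(y)-y|\le j\delta\le Z$, because the fiber maps of $F_1$ are isometries. There, Lemma \ref{sharp}(3) bounds the integrand by $CZ\big(h_1(x)+K\big\|\xi|_x\big\|_\#\big)$. Since $L_F\mu=\mu$, averaging over $j$ gives
\begin{equation}\label{defect}
\|\mu-Q(L_1)\mu\|_*\le CZ(1+K\|\xi\|_*).
\end{equation}

\emph{Step 6: conclusion.} We have $\xi=(\mu-Q(L_1)\mu)+Q(L_1)\xi$. By \eqref{Z}, \eqref{contr} and \eqref{defect},
\[
\|\xi\|_*\le CR\rho+C(R^{-1}+R^{-1/d})\|\xi\|_* .
\]
Fix $R$ so that the last coefficient is at most $1/2$. Then $\|\xi\|_*\le CR\rho$, and Lemma \ref{sharp}(1) gives $\wn{\xi}\le\|\xi\|_*+C/K\le CR^2\rho$.
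\end{proof}

\begin{remark}
Take $\tau\equiv\theta$, $F(x,y)=(T_0x,g(y))$ and $\mu=\nu\otimes\eta$ in Proposition \ref{up}. Then the upper bound of Theorem \ref{one} holds for $\|\eta-dy\|_W$, whenever $\eta$ is invariant for a Borel map $g$ uniformly $\delta$-close to the translation by $\theta$. This removes the loss in the exponent in \cite{GS}. In the badly approximable case on the circle, the bound is $C\sqrt\delta$ with no logarithm.
\end{remark}

\section{Perturbations attaining the bound}\label{lower}

We first choose a measure which is almost invariant for $F_0$, and then correct the map so that this measure becomes invariant. The correction is an explicit fiberwise instance of Moser's construction of a diffeomorphism between two volume forms \cite{Mo}.

\begin{lemma}\label{moser}
There is $c_0>0$ with the following property. Let $k\ne0$ and $\|a\|_k\le c_0$. Suppose that $|a-P_ka|\le\delta|k|$ outside a set $E$ with $m(T_0^{-1}E)\le\delta$. Then some $F=(T_0,G)\in\cS(B_0)$ is $\delta$-close to $F_0$ and preserves the regular probability
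\[
d\mu=h(x)\big(1+\re(a(x)e(k\cdot y))\big)\,dx\,dy .
\]
Moreover $\wn{\mu-\mu_0}\ge\|a\|_{L^1(\nu)}/(4\pi|k|)$.
\end{lemma}

\begin{proof}
Let $c_0\le1/2$. For complex $z$ with $|z|\le c_0$ put
\[
\Phi_z(y)=y+\frac k{|k|^2}\re\frac{z\,e(k\cdot y)}{2\pi i}.
\]
Its derivative is the identity on $k^\perp$, and multiplies $k$ by $1+\re(ze(k\cdot y))$. So $\Phi_z$ is a diffeomorphism of $\T^d$ sending $(1+\re(ze(k\cdot y)))\,dy$ to $dy$. The Lipschitz constants of $\Phi_z$ and $\Phi_z^{-1}$ are at most $1+c_0$ and $(1-c_0)^{-1}$. Also $|\Phi_z-\Phi_{z'}|\le|z-z'|/(2\pi|k|)$, and hence $|\Phi_z^{-1}-\Phi_{z'}^{-1}|\le|z-z'|/(\pi|k|)$.

The measure $L_{F_0}\mu$ has the same form as $\mu$, with $a'=P_ka$ in place of $a$, and $\|a'\|_\infty\le c_0$. Thus $\Psi_x=\Phi_{a(x)}^{-1}\circ\Phi_{a'(x)}$ sends $(L_{F_0}\mu)|_x$ to $\mu|_x$. It follows that $\mu$ is invariant for the map with
\[
G(x,y)=\Psi_{T_0x}(y+\tau(x)).
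\]
Condition D2 follows from $|\Psi_x(y)-y|\le|a(x)-a'(x)|/(\pi|k|)$. Condition Sk2 holds with $\alpha=(1+c_0)/(1-c_0)$ if $c_0$ is small. The variation of $x\mapsto\Psi_x$ is at most $(\Var a+\Var a')/(\pi|k|)\le CV_k/|k|\le C$, which gives Sk3. Since $a,h\in BV$, the measure $\mu$ is regular. For the last assertion, test $(\mu-\mu_0)|_x$ against the function $\re\big(a(x)e(k\cdot y)\big)/(2\pi|k|\,|a(x)|)$.
\end{proof}

\begin{proposition}\label{low1}
There is $C_0$ such that $\Omega(\delta)\ge c\,\omega(\delta)$ whenever $\delta$ is small and $\omega(\delta)\ge C_0\delta\ell$.
\end{proposition}

\begin{proof}
Write $\omega=\omega(\delta)$. Let $k$ attain the maximum in \eqref{omega}, and let $\eta=\delta/\omega=D(k)+\delta|k|$. Then $|k|\le1/\omega\le1/\delta$. Since $\eta>D(k)$, there is $f$ with $\|f\|_k=1$ and $\|f-P_kf\|_k\le\eta$. By Lemma \ref{twist},
\[
1\le\|P_k^nf\|_k+Cn\eta\le C\delta^3+C\|f\|_1+C/C_0 .
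\]
So $\|f\|_1\ge c$ if $C_0$ is large. The function $a=c_0\omega|k|f$ satisfies $\|a\|_k\le c_0$, and $|a-P_ka|\le\delta|k|$ everywhere. Lemma \ref{moser} gives the claim.
\end{proof}

\begin{proposition}\label{low2}
For all small $\delta$ we have $\Omega(\delta)\ge c\,\delta\ell$.
\end{proposition}

\begin{proof}
Let $q_0$ be the number of branches of $T_0$ and let $\Lambda=\sup|T_0'|$. Put $s=\lfloor c_1\ell\rfloor$, with $c_1>0$ so small that $(q_0\Lambda)^s\le\delta^{-1/4}$ and $s<n$.

Let $1\le j\le s$. On each branch of $T_0^j$, the function $T_0^jx-x$ is monotone and its derivative is bounded away from $0$, uniformly in $j$. Hence
\[
\nu\{x:|T_0^jx-x|\le\delta^{1/2}\}\le Cq_0^j\delta^{1/2}\le C\delta^{1/4}.
\]
Since $\nu$ is invariant and $s^2\delta^{1/4}\to0$, there is $x_0$ such that the points $x_0,\dots,T_0^sx_0$ are at distance more than $\delta^{1/2}$ from each other and from the endpoints of the branches. Let $E=[x_0,x_0+c_2\delta]$, with $0<c_2\le1$ so small that $m(T_0^{-1}E)\le\delta$. As $\Lambda^s\delta\le\delta^{3/4}$, the sets $T_0^jE$, $0\le j\le s$, are disjoint intervals, and $T_0^s$ is injective on $E$.

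Take $k=(1,0,\dots,0)$ and $f=\sum_{j=0}^{n-1}P_k^j1_E$. By \eqref{T2},
\[
\|P_k^j1_E\|_k\le C(\beta^j+\delta).
\]
So $\|f\|_k\le C$, and outside $E$ we have $|f-P_kf|=|P_k^n1_E|\le C\delta$. Thus Lemma \ref{moser} applies to a fixed small multiple of $f$. It remains to bound $\|f\|_{L^1(\nu)}$ from below.

Let $s_1=\lfloor c_3s\rfloor$, where $0<c_3\le1$ and $\Lambda^{c_3}\beta\le1$. The set $Y=\bigcup_{j\le s_1}T_0^jE$ has $\nu(Y)\le C\Lambda^{s_1}\delta$. For $j\le s$, injectivity gives $|P_k^j1_E|=P^j1_E$. This function is supported in $T_0^jE$ and has integral $\nu(E)$. Therefore
\[
\int_Y|f|\,d\nu\ge(s_1+1)\nu(E)-C\Lambda^{s_1}\delta\,(\beta^s+n\delta)\ge c\,\delta\ell-C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{regular}, \ref{up}, \ref{low1} and \ref{low2} give $\Omega(\delta)\asymp\rho$.

If $D(k)\ge c|k|^{-s}$ for all $k\neq0$, then $D(k)+\delta|k|\ge c'\delta^{s/(s+1)}$, so $\rho=O(\delta^{1/(s+1)})$. Conversely, suppose $\omega(\delta)\le C\delta^{1/(s+1)}$ for small $\delta$. Since $\omega\le1$, we may assume this for all $\delta>0$. No $D(k)$ vanishes, as otherwise $\omega\ge1/|k|$. The choice $\delta=D(k)/|k|$ gives $1/(2|k|)\le C(D(k)/|k|)^{1/(s+1)}$, that is, $D(k)\ge c|k|^{-s}$.
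\end{proof}

\section{Application to piecewise constant extensions}

Let $I_1,\dots,I_q$ be a partition of $[0,1]$ into finite unions of intervals, with $p_j=\nu(I_j)>0$, and let $\tau=\theta_j$ on $I_j$. No Markov property is assumed. We identify $b\in\R^q$ with the function equal to $b_j$ on $I_j$, so that $\int b\,d\nu=p\cdot b$. Let $b(k)=(k\cdot\theta_j)_{j\le q}$, which is defined modulo $\Z^q$. Put
\begin{gather*}
H=\{b\in\R^q:\ e(b)=\phi/(\phi\circ T_0)\text{ a.e., for some measurable }\phi\text{ with }|\phi|=1\},\\
\Delta(b)=|p\cdot b|+|b|^2,\qquad\Delta_H(b)=\inf_{b'\in H}\Delta(b-b').
\end{gather*}
The set $H$ is a group containing $\Z^q$. The two terms of $\Delta$ correspond to drift and diffusion.

\subsection{The small divisors}\label{divisors}

\begin{proposition}\label{Dk}
Uniformly in $k\neq0$, we have $D(k)\asymp\Delta_H(b(k))$.
\end{proposition}

In this section $\|\cdot\|$ is the $BV$ norm. For real $v\in BV$ let $P_vf=P(e(-v)f)$, and for $b\in\R^q$ let
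\[
\cD(b)=\inf_{\|f\|=1}\|f-P_bf\| .
\]
The function $\cD$ is continuous and $\Z^q$-periodic. Since $V_k$ is now bounded, $D(k)\asymp\cD(b(k))$. We will use the identity
\begin{equation}\label{conj}
P_v(\phi f)=\phi\,P_{v'}f\qquad\text{whenever } e(v)=e(v')\,\phi/(\phi\circ T_0).
\end{equation}

\begin{lemma}\label{zeros}
The group $H$ is the zero set of $\cD$, and hence is closed. The functions $\phi$ in its definition satisfy $\|\phi\|\le C$. Moreover $\cD(b+b')\asymp\cD(b)$, uniformly in $b\in\R^q$ and $b'\in H$.
\end{lemma}

\begin{proof}
Suppose $\cD(b)=0$, and take $f_i$ with $\|f_i\|=1$ and $\|f_i-P_bf_i\|\to0$. By Lemma \ref{twist}, $\liminf\|f_i\|_1>0$. By Helly's theorem a subsequence converges in $L^1$ to some $\phi\ne0$ with $P_b\phi=\phi$. Then $|\phi|\le P|\phi|$, and both sides have the same $\nu$-integral. So $|\phi|\nu$ is invariant, and by Te1 we may normalize so that $|\phi|=1$. Now
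\[
\int\overline{\phi\circ T_0}\,e(-b)\phi\,d\nu=\int\bar\phi\,P_b\phi\,d\nu=1,
\]
which forces $e(-b)\phi=\phi\circ T_0$. Thus $b\in H$.

Conversely let $b\in H$, so that $P_b\phi=\phi$. For $g\in BV$ we have $\|P_b^jg-\phi\|_{L^1(\nu)}\le\|g-\phi\|_{L^1(\nu)}$, and $\limsup_j\|P_b^jg\|\le C\|g\|_1$ by \eqref{T2}. Letting $g\to\phi$ in $L^1$ and using lower semicontinuity, we get $\|\phi\|\le C$. Hence $\cD(b)=0$. The last assertion follows from \eqref{conj}.
\end{proof}

Near $b=0$ we need the usual second order expansion of twisted operators (see \cite{RE}). We obtain it from Gordin's decomposition \cite{Go}. Let $u_b\in BV$ be the solution with zero $\nu$-mean of $(\Id-P)u_b=Pb-p\cdot b$, and put
\[
\tilde b=b+u_b-u_b\circ T_0,\qquad z(b)=\int(1-e(-\tilde b))\,d\nu .
\]
The function $\tilde b$ is linear in $b$, and $P\tilde b=p\cdot b$. By Taylor's formula,
\begin{equation}\label{taylor}
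\|1-P_{\tilde b}1\|\le C\Delta(b),\qquad z(b)=2\pi i\,p\cdot b+2\pi^2\int\tilde b^2\,d\nu+O(|b|^3)
\end{equation}
for $|b|\le1$. By \eqref{conj} with $\phi=e(-u_b)$, replacing $P_b$ by $P_{\tilde b}$ changes $\cD(b)$ by a bounded factor.

\begin{lemma}\label{local}
Let $b$ be small and $f\in BV$. Put $f_0=\int f\,d\nu$ and $g=f-P_{\tilde b}f$. Then
\begin{equation}\label{LS}
\Big|\int g\,d\nu-z(b)f_0\Big|\le C|b|\big(\|g\|+|f_0|\Delta(b)\big).
\end{equation}
Moreover $\cD(b)\le C\Delta(b)$. If the quadratic form $\int\tilde b^2\,d\nu$ is positive definite on a subspace $W\subset\R^q$, then $\cD(b)\asymp\Delta(b)$ for small $b\in W$.
\end{lemma}

\begin{proof}
We have
\[
(\Id-P)(f-f_0)=g+f_0(P_{\tilde b}1-1)+(P_{\tilde b}-P)(f-f_0).
\]
The operator $\Id-P$ is invertible on functions of zero mean, and $\|P_{\tilde b}-P\|\le C|b|$. So for small $b$, by \eqref{taylor},
\begin{equation}\label{osc}
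\|f-f_0\|\le C\big(\|g\|+|f_0|\Delta(b)\big).
\end{equation}
Since $\int g\,d\nu=z(b)f_0+\int(1-e(-\tilde b))(f-f_0)\,d\nu$, we obtain \eqref{LS}.

The upper bound for $\cD(b)$ follows from \eqref{taylor}, by testing on the constant function. For small $b\in W$, \eqref{taylor} gives $|z(b)|\ge c\Delta(b)$. Then \eqref{LS} yields $|f_0|\Delta(b)\le C\|g\|$, and \eqref{osc} yields $\|f-f_0\|\le C\|g\|$. Hence $\Delta(b)\|f\|\le C\|g\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Dk}]
We show that $\cD\asymp\Delta_H$ on $\R^q$. Since $\cD$ is bounded, Lemma \ref{local} gives $\cD\le C\Delta$ everywhere. Then $\cD\le C\Delta_H$ by Lemma \ref{zeros}.

Let $H_0$ be the largest linear subspace contained in $H$. If $\tilde b=0$, then $b=u_b\circ T_0-u_b$, so $tb\in H$ for all real $t$, and $b\in H_0$. Thus Lemma \ref{local} applies to $W=H_0^\perp$. Given $b$, let $b'$ be a nearest point of $H$. Then $b-b'\in H_0^\perp$. If $|b-b'|$ is small, we get
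\[
\cD(b)\ge c\,\cD(b-b')\ge c\,\Delta(b-b')\ge c\,\Delta_H(b).
\]
The remaining points $b$ lie in a set which is compact modulo $\Z^q$. On it $\cD$ is continuous and positive, and $\Delta_H$ is bounded.
\end{proof}

\subsection{The modulus of continuity}\label{modulus}

\begin{proposition}\label{pc}
For every piecewise constant cocycle as above and small $\delta$,
\[
\Omega(\delta)\asymp\omega(\delta)\asymp\max_{k\ne0}\frac{\delta}{\Delta_H(b(k))+\delta|k|}\ge c\,\delta^{(q+1)/(q+1+2d)} .
\]
\end{proposition}

\begin{proof}
For small $t$, the symmetric convex body $U_t=\{b:|p\cdot b|\le t,\ |b|^2\le t\}$ has volume comparable to $t^{(q+1)/2}$. Let $K$ be large and $t=CK^{-2d/(q+1)}$. By a volume count, two of the sets $b(k)+\frac12U_t$ with $|k|\le K/2$ meet modulo $\Z^q$. Taking the difference, we find $k$ with $0<|k|\le K$ and $\Delta_H(b(k))\le2t$. The choice $K=\delta^{-(q+1)/(q+1+2d)}$ proves the last inequality. In particular $\delta\ell=o(\omega(\delta))$. The rest follows from Theorem \ref{main} and Proposition \ref{Dk}.
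\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Here $b(k)=(k\cdot\theta)1_I$. For $b=t1_I$ we have $\int\tilde b\,d\nu=t\nu(I)$, so Lemma \ref{local} applies to $W=\R1_I$. It gives $\cD(t1_I)\asymp|t|$ near $0$. The group $\{t:t1_I\in H\}$ is therefore discrete. It contains $\Z$, so it equals $r^{-1}\Z$ for some integer $r\ge1$. By Lemma \ref{zeros} and compactness, $\cD(t1_I)\asymp\|rt\|_\Z$ for all $t$. Thus $D(k)\asymp\|rk\cdot\theta\|_\Z$.

The minima over $k\ne0$ of $\|rk\cdot\theta\|_\Z+\delta|k|$ and of $\|k\cdot\theta\|_\Z+\delta|k|$ agree within a factor $r$. In one direction use $\|rt\|_\Z\le r\|t\|_\Z$, and in the other replace $k$ by $rk$. Proposition \ref{pc} now gives the formula. The statement on exponents follows as in the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We first show that $H=\Z^q$. Let $b\in H$. The associated $\phi$ is in $BV$, so it has one-sided limits, of modulus $1$. The $j$-th branch is increasing and onto, so it has a fixed point in the closure of its domain, and it preserves the sides of this point. Taking a one-sided limit there in $\phi=e(b_j)\,\phi\circ T_0$ gives $e(b_j)=1$.

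The periodic function $|1-\sum_jp_je(b_j)|$ is at most $C\Delta(b)$ on $\R^q$. On $[-\frac12,\frac12]^q$, the real part of $1-\sum_jp_je(b_j)$ is comparable to $|b|^2$, and its imaginary part is $-2\pi p\cdot b+O(|b|^3)$. So this function is comparable to $\Delta_H$, and Proposition \ref{pc} gives the first two assertions.

If the $\theta_j$ are independent and uniformly distributed, then $b(k)$ is uniformly distributed modulo $\Z^q$. The event $\Delta_H(b(k))\le|k|^{-s}$ has probability $O(|k|^{-s(q+1)/2})$, which is summable for $s>2d/(q+1)$. Almost surely no $\Delta_H(b(k))$ vanishes. We conclude by the Borel--Cantelli lemma and Theorem \ref{main}.
\end{proof}

\begin{remark}\label{speed}
Take $T_0(x)=2x\bmod1$ and $\tau=\theta1_{[0,1/2]}$. After $j$ iterations, the probability $(1+\cos2\pi k\cdot y)\,dx\,dy$ is at distance comparable to $|k|^{-1}|\cos\pi k\cdot\theta|^j$ from $\mu_0$. Choosing $j$ of order $\|k\cdot\theta\|_\Z^{-2}$ shows that convergence to equilibrium cannot hold at a power rate better than $j^{-1/(2\gamma_l)}$. So the general relation \cite[Theorem 5]{G} cannot give an exponent larger than $1/(2\gamma_l+1)$. What matters for stability is the distance from the spectrum of $P_k$ to the point $1$, which here is much larger than its distance to the unit circle.
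\end{remark}

\subsection{An explicit example at every scale}\label{example}

For the system of Remark \ref{speed}, the map constructed below is simply
\[
G(x,y)=y+\theta1_{[0,1/2]}(x)+\delta\frac k{|k|}\sin(2\pi k\cdot y),
\]
with a suitable $k=k(\delta)$.

\begin{proof}[Proof of Theorem \ref{every}]
Let $k$ attain the maximum in \eqref{omega}. Put $\omega=\omega(\delta)$, $\eta=\delta/\omega$ and $\epsilon=\delta|k|\le\eta$. By Proposition \ref{pc}, $\eta\to0$ as $\delta\to0$. By Proposition \ref{Dk} there is $b\in b(k)+H$ with $\Delta(b)\le C\eta$, and hence $|b|\le C\sqrt\eta$. By Lemma \ref{zeros} and the definition of $\tilde b$, there is $\phi$ with $|\phi|=1$, $\|\phi\|\le C$ and $e(k\cdot\tau)=e(\tilde b)\,\phi/(\phi\circ T_0)$. Define
\[
w(x,y)=\phi(x)e(k\cdot y),\qquad G(x,y)=y+\tau(x)+\delta\frac k{|k|}\im w(x,y).
\]
For small $\delta$, the map $F=(T_0,G)$ is in $\cS(B_0)$ and is $\delta$-close to $F_0$. Moreover
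\[
w\circ F=w\,e(\tilde b+\epsilon\im w).
\]
So $(x,y)\mapsto(x,w)$ semiconjugates $F$ to a skew product with circle fibers, which also belongs to the class $\cS(B_0)$.

Let $\mu$ be a regular invariant probability of $F$. Its marginal is $\nu$. Its image under the semiconjugacy is regular and invariant, so it has variation at most $C$ by Proposition \ref{regular}. Consequently, for a Lipschitz function $\varphi$ on the unit circle, the function
\[
\langle\varphi\rangle(x)=h(x)^{-1}\int\varphi(w(x,y))\,d\mu|_x(y)
\]
satisfies $\|\langle\varphi\rangle\|\le C(\|\varphi\|_\infty+\operatorname{Lip}\varphi)$.

Put $f=\langle\bar w\rangle$ and $m_j=\int\bar w^j\,d\mu$, so that $\int f\,d\nu=m_1$. Invariance of $\mu$ gives
\[
g:=f-P_{\tilde b}f=P_{\tilde b}\big\langle\bar w\,(e(-\epsilon\im w)-1)\big\rangle .
\]
Hence $\|g\|\le C\epsilon$. Since $\bar w(e(-\epsilon\im w)-1)=-\pi\epsilon(1-\bar w^2)+O(\epsilon^2)$, we also have
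\[
\int g\,d\nu=-\pi\epsilon(1-m_2)+O(\epsilon\sqrt\eta).
\]
Inserting this in \eqref{LS}, and using $|z(b)|\le C\eta$, we obtain
\[
\pi\epsilon|1-m_2|\le C\eta|m_1|+C\epsilon\sqrt\eta .
\]
For small $\delta$ it follows that either $|m_2|\ge1/2\ge|k|\omega/2$, or $|m_1|\ge c\,\epsilon/\eta=c|k|\omega$. The functions $\bar w$ and $\bar w^2$ have zero $\mu_0$-mean and are $4\pi|k|$-Lipschitz in $y$. So $|m_j|\le C|k|\,\wn{\mu-\mu_0}$ for $j=1,2$. In both cases $\wn{\mu-\mu_0}\ge c\,\omega$, and $\omega\asymp\Omega(\delta)$ by Proposition \ref{pc}.
\end{proof}

\begin{remark}
The restriction to regular measures, which is also used in the proofs of \cite{G}, cannot be removed. Take the system of Remark \ref{speed} with $d=1$ and $\theta$ irrational, and view $\T^1$ as the projective line. On $(1/2,1]$ replace the identity fiber map by the action of $\operatorname{diag}(e^\delta,e^{-\delta})$. The resulting product of independent matrices generates a noncompact, strongly irreducible subgroup of $SL_2(\R)$, so its Lyapunov exponent is positive by Furstenberg's theorem \cite{F}. By Oseledets' theorem the contracted directions form an invariant measurable graph over $[0,1]$. The lift of $m$ to this graph is invariant, and its distance from $\mu_0$ is $1/4$ for every $\delta>0$.
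\end{remark}

\end{document}
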